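\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sd}{\Sigma\Delta}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]

\title{An elementary proof of stable and robust recovery\\ from $\sd$-quantized compressive samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Saab, Wang and Y{\i}lmaz on convex recovery from Sigma-Delta ($\sd$) quantized sub-Gaussian measurements. We keep their decoder, their number of measurements and all three terms of their error bound, including the dependence on the order of the quantizer. Averaging the measurements over disjoint blocks makes the quantization error telescope while preserving independence. A union bound over a finite set of integer vectors and a variance computation then finish the proof. No singular value estimates, bounds for chaos processes, nets or restricted isometry theorems are needed, and all constants are explicit.
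\end{abstract}

\section{Introduction}

Compressed sensing \cite{CRT,Donoho} seeks to recover a nearly sparse signal $x\in\R^N$ from measurements $y=\Phi x+\eta$, where $\Phi$ is an $m\times N$ matrix and $\eta$ is noise. Nearness to sparsity is measured by
\[
\sigma_k(x):=\min\{\|x-v\|_1:\ v\text{ has at most $k$ non-zero entries}\}.
\]
When $\Phi$ is sub-Gaussian and $m\gtrsim k\log(eN/k)$, $\ell_1$ minimization recovers every $x$ up to an error of order $\sigma_k(x)/\sqrt{k}$ plus the noise level. Such a guarantee is called stable and robust.

\subsection{The quantization problem}

A digital decoder receives, in place of $y$, a vector $q$ with entries in a finite alphabet $\A$. If the alphabet has step size $\delta$ and $y-q$ is treated as additional noise, the guarantee above contains a term of order $\delta$ however large $m$ is. An $r$th-order $\sd$ quantizer gives the error more structure: it arranges that $y-q=D^ru$ with $\|u\|_\infty\le\gamma(r)$, where $D$ is the difference matrix. To exploit this when $\|\eta\|_\infty\le\epsilon$, Saab, Wang and Y{\i}lmaz \cite{SWY} introduced the decoder
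\begin{equation}\label{eq:decoder}
(\hat x,\hat\nu)\in\arg\min_{(z,\nu)}\|z\|_1\quad\text{subject to}\quad
\|D^{-r}(\Phi z+\nu-q)\|_2\le\gamma(r)\sqrt m,\quad \|\nu\|_2\le\epsilon\sqrt m .
\end{equation}
They proved that it is stable and robust, and that its quantization error decays like $m^{-r+1/2}$.

\subsection{Contributions}

We give an elementary proof of their result \cite[Theorems 1 and 9]{SWY}, in the following form.

\begin{thm}\label{thm:intro}
Let $\Phi$ be an $m\times N$ sub-Gaussian matrix and let $m\ge\ell\ge ck\log(eN/k)$. With probability at least $1-e^{-\rho\ell}$, for all $x$ and all $\|\eta\|_\infty\le\epsilon$ such that $\Phi x+\eta$ lies in the stable range of the quantizer, every solution of \eqref{eq:decoder} obeys
\begin{equation}\label{eq:main}
\|\hat x-x\|_2\le 12\,(8r)^r\gamma(r)\Big(\frac m\ell\Big)^{-r+1/2}+\frac{\sigma_k(x)}{\sqrt k}+6\sqrt{\frac m\ell}\,\epsilon .
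\end{equation}
Here $c,\rho>0$ depend only on the sub-Gaussian parameter.
\end{thm}

The precise statement is Theorem \ref{thm:main}. Remarks \ref{rem:compare} and \ref{rem:log} match it with the statement in \cite{SWY}, where the logarithm is written $\log(N/k)$. The proof has the following features.

\begin{itemize}
\item {\bf No spectral analysis:} All that we need about $D$ is the identity $(I+S+\dots+S^{p-1})D=I-S^p$, where $S$ is the shift.
\item {\bf Only independent sums:} The one tail estimate is a Chernoff bound for a sum of independent scalar variables.
\item {\bf No restricted isometry theory:} That estimate is applied to finitely many integer vectors. A variance computation passes from them directly to all of $\R^N$.
\item {\bf No loss of strength:} The result covers arbitrary signals, measurement noise and every stable quantizer, including $1$-bit ones. It retains root-exponential accuracy (Corollary \ref{cor:exp}).
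\end{itemize}

\section{$\sd$ quantization of compressive samples}

\subsection{Basic facts on $\sd$ quantization}

Let $S$ be the shift on $\R^m$, given by $(Sy)_i=y_{i-1}$ with $y_0=0$, and let $D:=I-S$. A \emph{stable $r$th-order $\sd$ scheme} $Q^r_{\sd}:\R^m\to\A^m$ with stability constant $\gamma(r)$ has the property that
\begin{equation}\label{eq:stable}
\|y\|_\infty\le1\quad\Longrightarrow\quad y-Q^r_{\sd}(y)=D^ru\ \text{ for some $u$ with }\|u\|_\infty\le\gamma(r).
\end{equation}
We use no other property of the scheme. Greedy schemes with a large enough alphabet of step size $\delta$ have $\gamma(r)=\delta/2$. The coarse schemes of \cite{Gunturk,DGK} use a fixed alphabet, possibly of two elements, and have $\gamma(r)=(C_0r)^r\delta$.

\subsection{An overview of existing proofs and related techniques}

\subsubsection*{The spectral approach}
The proof in \cite{SWY} projects the measurements onto $\ell$ singular vectors of an augmented difference matrix and then imports three results. The first is an estimate for the singular values of $D^{-r}$, derived in \cite{GLPSY} from Weyl's inequalities. The second is the restricted isometry property (RIP) of the projected matrix. The rows of that matrix are in general dependent, so this step relies on bounds for chaos processes or random quadratic forms \cite{KSY,KMR,FK}. The third is a theorem deducing stable and robust recovery from the RIP. The later treatments of \eqref{eq:decoder} known to us, such as \cite{FKS,LS,AY}, follow the same plan. We use none of these three results.

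\subsubsection*{Decimation and condensation}
Decimating the output of an $r$th-order modulator with $r+1$ moving averages is classical in engineering \cite{Candy}, and Daubechies and Saab \cite{DS} used the telescoping identity to analyze decimation for bandlimited functions. Block ``condensation'' of random measurements is due to Chou and G\"unt\"urk \cite{CG}. The work closest to ours is that of Huynh and Saab \cite{HS}, see also \cite{ZS}. They condense $\sd$-quantized structured measurements with $r$ moving averages, build the condensation into a different decoder, prove the RIP for the condensed matrix, and invoke an RIP recovery theorem.

Proposition \ref{prop:filter} is a variant of their construction. Here it serves only in the analysis, it requires no divisibility conditions, and it has one more average, which the $\ell_2$ constraint in \eqref{eq:decoder} calls for (Remark \ref{rem:extra}).

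\subsubsection*{Maurey's empirical method}
Even for a matrix with independent rows, the usual route to recovery has two further stages: a net argument for the RIP \cite{BDDW}, and a decomposition of the error into sorted blocks \cite{CRT}. Oliveira \cite{Oliveira} and Lecu\'e and Mendelson \cite{LM} use Maurey's sampling argument for the second stage, and the computation in Proposition \ref{prop:maurey} is theirs. They start from a lower bound on all sparse vectors, which they obtain by PAC-Bayesian and VC methods, respectively. However, the sampled vector takes only finitely many values, as is familiar from the use of Maurey's method for covering numbers. A union bound over these values suffices, and this removes the first stage as well.

The individual devices are thus known. Our contribution is to combine them into a proof of the full theorem that needs no imported result.

\section{One-stage reconstruction: an elementary analysis}

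\subsection{The decoder}

Let $q=Q^r_{\sd}(\Phi x+\eta)$, where $\|\Phi x+\eta\|_\infty\le1$ and $\|\eta\|_\infty\le\epsilon$. By \eqref{eq:stable}, the pair $(x,\eta)$ is feasible for \eqref{eq:decoder}. Let $(\hat x,\hat\nu)$ be a minimizer and put $h:=\hat x-x$. Minimality gives
\begin{equation}\label{eq:min}
\|x+h\|_1\le\|x\|_1 .
\end{equation}
Both pairs are feasible, so $\Phi\hat x+\hat\nu-q=D^r\hat u$ and $\Phi x+\eta-q=D^ru$ with $\|\hat u\|_2,\|u\|_2\le\gamma(r)\sqrt m$. Subtracting, with $v:=\hat u-u$ and $w:=\eta-\hat\nu$, we get
\begin{equation}\label{eq:tube}
\Phi h=D^rv+w,\qquad \|v\|_2\le2\gamma(r)\sqrt m,\qquad \|w\|_2\le2\epsilon\sqrt m .
\end{equation}

\subsection{Preliminaries}

We write $\|\cdot\|$ for the Euclidean operator norm, $e_1,\dots,e_N$ for the standard basis of $\R^N$, and $g$ for a standard Gaussian variable independent of everything else.

\subsubsection{Sub-Gaussian matrices}

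\begin{defn}
A random matrix is \emph{$L$-sub-Gaussian}, where $L\ge1$, if its entries are independent and each entry $\xi$ satisfies $\E\xi=0$, $\E\xi^2=1$ and $\E e^{t\xi}\le e^{L^2t^2/2}$ for all $t\in\R$.
\end{defn}

This includes the matrices of \cite{SWY}, whose centered, unit-variance entries satisfy $\PP(|\xi|>t)\le e\,\PP(|\kappa g|>t)$ for some $\kappa$ and all $t\ge0$. Indeed, if $\xi'$ is an independent copy of $\xi$, then Jensen's inequality, convexity and the tail bound give
\[
\E e^{t\xi}\le\E\cosh\big(t(\xi-\xi')\big)\le\E\cosh(2t\xi)\le1+e\,(e^{2\kappa^2t^2}-1)\le e^{2e\kappa^2t^2}.
\]

\subsubsection{Three elementary propositions}

We begin with a block average that nearly annihilates $D^r$.

\begin{prop}\label{prop:filter}
For all integers $r\ge1$ and $1\le\ell\le m$, there is an $\ell\times m$ matrix $W$ whose rows are unit vectors with disjoint supports, such that
\[
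\|WD^r\|\le2\,(8r\ell/m)^r .
\]
\end{prop}

\begin{proof}
Put $n:=\lfloor m/\ell\rfloor$ and $p:=\lceil n/(r+1)\rceil$. The moving average $M:=(I+S+\dots+S^{p-1})/p$ commutes with $D$, and $MD=(I-S^p)/p$ has norm at most $2/p$. Let $R:\R^m\to\R^\ell$ select the coordinates $n,2n,\dots,\ell n$.

Since $(r+1)(p-1)<n$, the matrix $M^{r+1}$ is a convex combination of $I,S,\dots,S^{n-1}$. The rows of $RM^{r+1}$ are therefore translates of one probability vector, placed on disjoint blocks of length $n$. By Cauchy--Schwarz, their common Euclidean norm $a$ is at least $n^{-1/2}$. Likewise, the rows of $RM$ have disjoint supports and norm $p^{-1/2}$, so $\|RM\|=p^{-1/2}$. With $W:=a^{-1}RM^{r+1}$,
\[
\|WD^r\|=a^{-1}\|RM(MD)^r\|\le\sqrt{\frac np}\,\Big(\frac2p\Big)^r\le\sqrt{r+1}\,\Big(\frac{4(r+1)\ell}{m}\Big)^r,
\]
because $p\ge n/(r+1)$ and $n\ge m/(2\ell)$. Finally, $\sqrt{r+1}\,(r+1)^r\le 2^{r/2}e\,r^r\le2(2r)^r$.
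\end{proof}

Disjoint supports make the rows of $W\Phi$ independent, so this matrix is easy to control on the finite set
\[
G_s:=\{z\in\Z^N:\ \|z\|_1\le s\}.
\]
From now on, $1\le k\le N$ is an integer and
\begin{equation}\label{eq:constants}
s:=\lceil64L^2k\rceil,\qquad \rho:=1/(256L^4),\qquad c:=130L^2/\rho .
\end{equation}

\begin{prop}\label{prop:union}
Let $\Phi$ be an $m\times N$ $L$-sub-Gaussian matrix, let $W$ be as in Proposition \ref{prop:filter}, and put $A:=W\Phi/\sqrt\ell$. If $\ell\ge ck\log(eN/k)$, then with probability at least $1-e^{-\rho\ell}$,
\begin{equation}\label{eq:grid}
\tfrac12\|z\|_2^2\le\|Az\|_2^2\le2L^2\|z\|_2^2\qquad\text{for all }z\in G_s .
\end{equation}
\end{prop}

\begin{proof}
Fix a unit vector $z$ and write $\|Az\|_2^2=\frac1\ell\sum_{i=1}^\ell Y_i^2$, where $Y_i:=\sum_{b,j}W_{ib}\Phi_{bj}z_j$. The $Y_i$ involve disjoint sets of rows of $\Phi$, so they are independent. Since $\sum_{b,j}W_{ib}^2z_j^2=1$, we have $\E Y_i^2=1$ and $\E e^{tY_i}\le e^{L^2t^2/2}$. Hence
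\[
\E e^{Y_i^2/(4L^2)}=\E e^{gY_i/(\sqrt2L)}\le\E e^{g^2/4}=\sqrt2 .
\]
In particular $1+\E Y_i^4/(32L^4)\le\sqrt2$, so $\E Y_i^4\le16L^4$. For $t\ge0$ this yields
\[
\E e^{-tY_i^2}\le1-t+\tfrac12t^2\,\E Y_i^4\le e^{-t+8L^4t^2}.
\]
Taking $t=1/(32L^4)$, we obtain from Markov's inequality and independence that
\[
\PP\big(\|Az\|_2^2>2L^2\big)\le(2/e)^{\ell/2}\le e^{-2\rho\ell},\qquad
\PP\big(\|Az\|_2^2<\tfrac12\big)\le e^{(-t/2+8L^4t^2)\ell}=e^{-2\rho\ell}.
\]
By homogeneity and a union bound, \eqref{eq:grid} fails with probability at most $2|G_s|e^{-2\rho\ell}$. Every element of $G_s$ is the sum of a multiset of $s$ vectors from $\{0,\pm e_1,\dots,\pm e_N\}$. As $64k\le s\le65L^2k$,
\[
2|G_s|\le2\binom{2N+s}{s}\le2\Big(\frac{e(2N+s)}{s}\Big)^s\le2\Big(\frac{2eN}k\Big)^s\le\Big(\frac{eN}k\Big)^{2s}\le e^{\rho\ell}.\qedhere
\]
\end{proof}

The last proposition passes from $G_s$ to the whole space.

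\begin{prop}\label{prop:maurey}
If a fixed matrix $A$ satisfies \eqref{eq:grid}, then
\[
\|h\|_2\le\sqrt2\,\|Ah\|_2+\frac{\|h\|_1}{4\sqrt k}\qquad\text{for all }h\in\R^N .
\]
\end{prop}

\begin{proof}
We may assume that $\|h\|_1=1$. Let $X$ equal $\operatorname{sign}(h_j)e_j$ with probability $|h_j|$. Then $\E X=h$, and $\|AX\|_2^2\le2L^2$ by \eqref{eq:grid}. The sum $Z$ of $s$ independent copies of $X$ lies in $G_s$ and has mean $sh$. By Jensen's inequality, \eqref{eq:grid} and additivity of variance,
\[
\tfrac12s^2\|h\|_2^2\le\tfrac12\E\|Z\|_2^2\le\E\|AZ\|_2^2
=s^2\|Ah\|_2^2+s\big(\E\|AX\|_2^2-\|Ah\|_2^2\big)\le s^2\|Ah\|_2^2+2L^2s .
\]
Thus $\|h\|_2^2\le2\|Ah\|_2^2+4L^2/s\le2\|Ah\|_2^2+1/(16k)$, and we take square roots.
\end{proof}

\subsection{Error estimates}

\begin{thm}\label{thm:main}
Let $\Phi$ be an $m\times N$ $L$-sub-Gaussian matrix, and let $Q^r_{\sd}$ be a stable scheme of order $r\ge1$ with stability constant $\gamma(r)$. Take $c$ and $\rho$ from \eqref{eq:constants}, and let $k,\ell$ be integers with $1\le k\le N$ and $m\ge\ell\ge ck\log(eN/k)$. Then, with probability at least $1-e^{-\rho\ell}$, the matrix $\Phi$ has the following property.

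For all $x\in\R^N$, $\eta\in\R^m$ and $\mu,\epsilon\ge0$ with $\|\Phi x\|_\infty\le\mu$ and $\|\eta\|_\infty\le\epsilon\le1-\mu$, every solution $\hat x$ of \eqref{eq:decoder} with $q=Q^r_{\sd}(\Phi x+\eta)$ satisfies \eqref{eq:main}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:union}, $A=W\Phi/\sqrt\ell$ satisfies \eqref{eq:grid} with the stated probability. This event does not involve $x$, $\eta$, $\mu$ or $\epsilon$, and we assume that it occurs. Put $h=\hat x-x$ and let $T$ index $k$ entries of $x$ of largest magnitude. By \eqref{eq:min},
\[
\|x_T\|_1+\sigma_k(x)=\|x\|_1\ge\|x+h\|_1\ge\|x_T\|_1-\|h_T\|_1+\|h_{T^c}\|_1-\sigma_k(x).
\]
This gives the usual cone inequality $\|h\|_1\le2\|h_T\|_1+2\sigma_k(x)\le2\sqrt k\,\|h\|_2+2\sigma_k(x)$. Inserting it in Proposition \ref{prop:maurey} and moving $\frac12\|h\|_2$ to the left, we find
\begin{equation}\label{eq:first}
\|h\|_2\le2\sqrt2\,\|Ah\|_2+\frac{\sigma_k(x)}{\sqrt k}.
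\end{equation}
The rows of $W$ are orthonormal, so $\|W\|=1$. Hence \eqref{eq:tube} and Proposition \ref{prop:filter} give
\begin{equation}\label{eq:second}
\|Ah\|_2\le\frac{\|WD^r\|\,\|v\|_2+\|w\|_2}{\sqrt\ell}
\le4(8r)^r\gamma(r)\Big(\frac m\ell\Big)^{-r+1/2}+2\sqrt{\frac m\ell}\,\epsilon .
\end{equation}
Since $2\sqrt2<3$, the bounds \eqref{eq:first} and \eqref{eq:second} imply \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:compare}
In \cite[Theorem 9]{SWY}, the coefficient of $(m/\ell)^{-r+1/2}\delta$ is a constant multiple of $(3\pi r)^r\gamma(r)/\delta$. Here it is $12(8r)^r\gamma(r)/\delta$, and $8<3\pi$. The other two coefficients in \eqref{eq:main} are absolute constants. The failure probability $e^{-\rho\ell}$ is less than $\exp(-c\rho k\log(N/k))$, the form stated there. The decoder entered only through \eqref{eq:min} and \eqref{eq:tube}, so the proof also covers the variant in \cite{SWY} with the constraint $\|D^{-r}(\Phi z+\nu-q)\|_\infty\le\gamma(r)$.
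\end{rem}

\begin{rem}\label{rem:log}
The hypothesis in \cite{SWY} reads $\ell\ge ck\log(N/k)$. For $k\le N/2$, or $k\le\theta N$ with any fixed $\theta<1$, it is the same as ours up to the value of $c$. For $k$ close to $N$ the logarithm has to be read as $\log(eN/k)$, since the literal statement fails there. To see this, take $k=N-1$, $m=N$, $r=2$, $\epsilon=0$, a fixed $\mu\in(0,1)$ and a $\pm1$ matrix $\Phi$. Then $k\log(N/k)\le1$, so a bounded $\ell$ would be allowed, and $k$-sparse signals would have error $O(N^{-3/2})$. But all vectors of norm at most $\mu/\sqrt N$ in $\R^{N-1}\times\{0\}$ are admissible signals, and $q$ takes at most $|\A|^N$ values. Comparing volumes, one of these signals has error at least $|\A|^{-2}\mu/\sqrt N$.
\end{rem}

\begin{rem}\label{rem:extra}
The $(r+1)$st average in Proposition \ref{prop:filter} matters because \eqref{eq:decoder} controls $v$ only in $\ell_2$. For $r=1$, plain normalized block sums would give $WD=R(I-S^n)/\sqrt n$. This matrix has norm at least $n^{-1/2}$, so \eqref{eq:second} would show no decay in $m/\ell$.
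\end{rem}

The corollaries of \cite{SWY} on noise regimes, sparse signals and compressible signals come from optimizing $\ell$, $r$ and $k$ in the error bound, and the same optimizations apply to \eqref{eq:main}. We record the one that depends on how the constant grows with $r$.

\begin{cor}[Root-exponential accuracy, cf.\ {\cite[Corollary 11]{SWY}}]\label{cor:exp}
In Theorem \ref{thm:main}, suppose that $\gamma(r)=(C_0r)^r\delta$, that $\lambda:=m/\ell\ge8eC_0$, and that $r=\lfloor\sqrt{\lambda/(8eC_0)}\rfloor$. If $x$ is $k$-sparse and $\epsilon=0$, then
\[
\|\hat x-x\|_2\le12e\,\delta\sqrt\lambda\;e^{-\sqrt{\lambda/(8eC_0)}} .
\]
\end{cor}

\begin{proof}
The right side of \eqref{eq:main} equals $12\delta\sqrt\lambda\,(8C_0r^2/\lambda)^r\le12\delta\sqrt\lambda\,e^{-r}$, and $r\ge\sqrt{\lambda/(8eC_0)}-1$.
\end{proof}

\end{document}
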